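\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\co}{\mathcal O}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A Uniform Construction of Minimal Ideals]{A Uniform Construction of Ad-nilpotent Ideals of Minimal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

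\begin{abstract}
We give a short proof, the same for all simple Lie algebras, that Sommers' lower bound for the dimension of an ad-nilpotent ideal with a given associated orbit is attained. The main step is an induction through an orbit of codimension one. The argument also proves a refinement conjectured by Panyushev and Yakimova.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a Borel subgroup of a connected complex simple algebraic group $G$. Write $\fb\subset\fg$ for their Lie algebras and $\fn$ for the nilradical of $\fb$.

The ideals of $\fb$ that lie in $\fn$ are known as \emph{ad-nilpotent ideals}. Given such an ideal $I$, exactly one nilpotent orbit meets $I$ in a dense subset. This is the \emph{associated orbit} $\co_I$. For a nilpotent orbit $\co$ and $X\in\co$, let $B_{G_X}$ be a Borel subgroup of the centralizer $G_X$, and put
\[
m_\co=\dim B-\dim B_{G_X}.
\]
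Sommers found the following bound.

\begin{prop}[{\cite[Prop.~5.1]{So}}]
If $\co_I=\co$, then $\dim I\ge m_\co$.
\end{prop}

The reason is that $I$ contains $B\cdot X$ for $X\in I\cap\co$, and the stabilizer of $X$ in $B$ is a solvable subgroup of $G_X$. Sommers conjectured that the bound is always sharp, and this is the statement we prove.

\begin{thm}\label{main}
Every nilpotent orbit $\co$ in $\fg$ is the associated orbit of an ad-nilpotent ideal of dimension $m_\co$.
\end{thm}

The theorem is known through a case-by-case verification. Fang \cite{Fa} proved it for the classical groups, by attaching a set of generating roots to each partition and then matching roots separately in each type. For the exceptional groups it follows from computations of Kawanaka \cite{Ka} and Mizuno \cite{Mi}; see \cite{So}. Panyushev and Yakimova \cite[\S4]{PY} asked for a conceptual proof. They proposed to look for a Borel orbit with linear closure in the degree two part of the Dynkin grading, conjectured that a suitable one exists, and reported a proof for $\mathfrak{sl}_n$.

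We find such an orbit by an argument that uses no partitions, root computations or tables. Apart from basic structure theory, it needs only the Jacobson--Morozov theorem, the representations of $\mathfrak{sl}_2$, and the finiteness of the number of nilpotent orbits. Several of its devices are classical. The reduction to distinguished elements is that of Bala and Carter \cite{BC}. The tangent space argument in Lemma \ref{corank} is Richardson's \cite{Ri}, as adapted to gradings by Vinberg \cite{V1}. The comparison of a grading with the characteristic of a homogeneous element appears in \cite{V2} and \cite{Lu}. Shrinking the Dynkin ideal in degree two only is already Fang's strategy. The step that appears to be new is the induction in Proposition \ref{key}.

Section 2 collects the standard facts we use. Section 3 treats distinguished elements, and Section 4 deduces Theorem \ref{main} and the conjecture of Panyushev and Yakimova. Section 5, which is not needed for the theorem, recovers Fang's further results in type $A_{n-1}$.

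\section{Notation and Preliminaries}

Let $\fl$ be a complex reductive Lie algebra. A \emph{standard triple} $\{H,X,Y\}$ in $\fl$ satisfies
\[
[H,X]=2X,\qquad [H,Y]=-2Y,\qquad [X,Y]=H.
\]
We allow $H=X=Y=0$. Let $\fl_i$ be the $i$-eigenspace of $\ad_H$, and let $\fl_{\ge k}=\bigoplus_{i\ge k}\fl_i$. The elements of $\fl_2$ are nilpotent. We use the following facts; see \cite[Ch.~3]{CM} for the first three.

\begin{itemize}
\item[(F1)] On a finite-dimensional module for the triple, $H$ is diagonalizable with integer eigenvalues, and $X$ maps the $i$-eigenspace onto the $(i+2)$-eigenspace for all $i\ge0$.

\item[(F2)] For a triple in $\fg$ we have $\Lie G_X=\fc\oplus\fu$. Here $\fc\subset\fg_0$ is the Lie algebra of the centralizer $C$ of the triple, $C$ is reductive, and $\fu\subset\fg_{\ge1}$ is the Lie algebra of the unipotent radical of $G_X$.

\item[(F3)] A semisimple Lie algebra has finitely many nilpotent orbits, and each of its nilpotent elements is the element $X$ of a standard triple.

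\item[(F4)] If $\fl$ is semisimple, each $X'\in\fl_2$ belongs to a standard triple $\{H',X',Y'\}$ with $H'\in\fl_0$ and $Y'\in\fl_{-2}$.
\end{itemize}

The last fact is the graded Jacobson--Morozov theorem. To obtain it, take any triple $\{H'',X',Y''\}$ and let $H'$ be the component of $H''$ in $\fl_0$. Then $[H',X']=2X'$ and $H'\in[X',\fl]$. By Morozov's lemma \cite[Ch.~VIII, \S11]{Bo}, such a pair extends to a standard triple, and we replace the third member by its component in $\fl_{-2}$.

\begin{defi}
The triple $\{H,X,Y\}$ is \emph{distinguished} in $\fl$ if the kernel of $\ad_X:\fl_0\to\fl_2$ is central in $\fl$.
\end{defi}

We shall twice refine the grading by a semisimple element $Z\in\fl_0$ such that $\ad_Z$ has integer eigenvalues. For an $\ad_Z$-stable subspace $V$, write
\[
V=V^-\oplus V^0\oplus V^+
\]
according to the sign of the eigenvalue. Thus subscripts refer to $H$ and superscripts to $Z$. The centralizer $\fl^0$ of $Z$ is reductive.

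\begin{lem}\label{extend}
Let $\fa$ be a Borel subalgebra of $\fl_0^0$, and let $V\subset\fl_2^0$ be an $\fa$-stable subspace. Then $\fa\oplus\fl_0^+$ is a Borel subalgebra of $\fl_0$, and it stabilizes $V\oplus\fl_2^+$.
\end{lem}

\begin{proof}
The subalgebra $\fl_0^0\oplus\fl_0^+$ is parabolic in $\fl_0$, with Levi factor $\fl_0^0$ and nilradical $\fl_0^+$. This gives the first claim. The second holds because $[\fa,\fl_2^+]$ and $[\fl_0^+,V\oplus\fl_2^+]$ lie in $\fl_2^+$.
\end{proof}

\section{Minimal Ideals For Distinguished Orbits}

Let $\{H,X,Y\}$ be distinguished in $\fl$. If $\fl$ is semisimple, then $\ad_X:\fl_0\to\fl_2$ is bijective by (F1). In that case let $L_0$ be the connected centralizer of $H$ in the adjoint group of $\fl$. The orbit $L_0\cdot X$ is open in $\fl_2$. We first show that there is also an orbit of codimension one.

\begin{lem}\label{corank}
Suppose that $\fl$ is semisimple and nonzero. Then there is $X'\in\fl_2$ such that $\ad_{X'}:\fl_0\to\fl_2$ has a one-dimensional kernel.
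\end{lem}

\begin{proof}
Let $d=\dim\fl_0=\dim\fl_2$. Since $\fl_0$ contains a Cartan subalgebra, $d\ge1$. After a choice of bases, $v\mapsto\det(\ad_v:\fl_0\to\fl_2)$ is a polynomial on $\fl_2$ that vanishes at $0$ but not at $X$. Its zero set $D$ therefore has dimension $d-1$.

By (F3), some nilpotent orbit $\co'$ of $\fl$ satisfies $\dim(D\cap\co')=d-1$. Take $X'$ on a component of $D\cap\co'$ of this dimension. The tangent space of $D\cap\co'$ at $X'$ lies in
\[
\fl_2\cap[\fl,X']=[\fl_0,X'].
\]
So $\ad_{X'}:\fl_0\to\fl_2$ has rank at least $d-1$. The rank is less than $d$ because $X'\in D$.
\end{proof}

\begin{prop}\label{key}
Let $\{H,X,Y\}$ be distinguished in a reductive Lie algebra $\fl$. Then $\fl_0$ has a Borel subalgebra $\fa$ such that $[\fa,X]$ is $\fa$-stable.
\end{prop}

\begin{proof}
We use induction on $\dim\fl$, the case $\fl=0$ being trivial. The triple lies in $[\fl,\fl]$, and adding the center of $\fl$ to $\fa$ does not change $[\fa,X]$. So we may assume that $\fl$ is semisimple and nonzero.

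Take $X'$ as in Lemma \ref{corank}, complete it to $\{H',X',Y'\}$ as in (F4), and put
\[
Z=H-H'.
\]
Since $H$ and $H'$ commute, $\ad_Z$ is diagonalizable with integer eigenvalues. Moreover $Z$ commutes with $H'$, $X'$ and $Y'$. If $Z$ were zero, (F1) for the new triple would make $\ad_{X'}:\fl_0\to\fl_2$ surjective, hence bijective. So $Z\neq0$, and
\begin{equation}\label{kernel}
\ker(\ad_{X'}:\fl_0\to\fl_2)=\C Z.
\end{equation}

The centralizer $\fl^0$ of $Z$ is a proper reductive subalgebra of $\fl$. It contains the new triple, and $H$ and $H'$ define the same grading on it. By \eqref{kernel}, the new triple is distinguished in $\fl^0$. By induction, $\fl_0^0$ has a Borel subalgebra $\fa'$ that stabilizes $[\fa',X']$. The elements $H$ and $Z$ are central in $\fl_0^0$, so they lie in $\fa'$. Put
\[
\fa=\fa'\oplus\fl_0^+,\qquad U=[\fa',X']\oplus\fl_2^+.
\]
By Lemma \ref{extend}, $\fa$ is a Borel subalgebra of $\fl_0$ that stabilizes $U$. Also $X'=\frac12[H,X']\in U$.

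We claim that the map
\begin{equation}\label{quot}
\fl_0/\fa=\fl_0^-\oplus\big(\fl_0^0/\fa'\big)\longrightarrow
\fl_2^-\oplus\big(\fl_2^0/[\fa',X']\big)=\fl_2/U
\end{equation}
induced by $\ad_{X'}$ is bijective. It respects the two summands, and it is injective by \eqref{kernel}, since $Z\in\fa'$. For surjectivity, consider the eigenspace of $\ad_Z$ in $\fl$ with eigenvalue $-j\le0$. It is a module for the new triple. Its intersections with $\fl_0$ and $\fl_2$ are its $H'$-eigenspaces with eigenvalues $j$ and $j+2$. By (F1), $\ad_{X'}$ maps the first onto the second. This proves the claim.

It follows that $\dim U=\dim\fa$ and $[\fl_0,X']+U=\fl_2$. The second equality says that the action map $L_0\times U\to\fl_2$ has surjective differential at $(1,X')$. So $L_0\cdot U$ is dense in $\fl_2$, and $U$ meets the open orbit $L_0\cdot X$. After conjugating $\fa$ and $U$ by an element of $L_0$, we may assume that $X\in U$. Then $[\fa,X]\subset U$. Since $\ad_X$ is injective on $\fl_0$, the dimensions agree. Hence $[\fa,X]=U$, which is $\fa$-stable.
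\end{proof}

\section{Minimal Ideals For Arbitrary Orbits}

\begin{proof}[Proof of Theorem \ref{main}]
All Borel subalgebras are conjugate, so we are free to choose $\fb$. Take a standard triple $\{H,X,Y\}$ with $X\in\co$, and let $C$, $\fc$, $\fu$ be as in (F2). Let $\fs$ be the Lie algebra of a maximal torus of $C$. Choose $Z\in\fs$ in the cocharacter lattice so that no nonzero weight of $\fs$ on $\fg$ vanishes at $Z$. Then $\fg^0$ is the centralizer of $\fs$, we have $\fc^0=\fs$, and $\fs\oplus\fc^+$ is a Borel subalgebra of $\fc$.

The triple lies in $\fg^0$. The kernel of $\ad_X$ on $\fg_0^0$ is $\fc^0=\fs$, so the triple is distinguished in $\fg^0$. By Proposition \ref{key}, $\fg_0^0$ has a Borel subalgebra $\fa$ that stabilizes $[\fa,X]$. It contains $H$ and $\fs$, which are central in $\fg_0^0$. Define
\[
\fb=\fa\oplus\fg_0^+\oplus\fg_{\ge1},\qquad I=[\fb,X].
\]
Applying (F1) to the modules $\fg^+$ and $\fg$, we get
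\begin{equation}\label{ideal}
I=[\fa,X]\oplus\fg_2^+\oplus\fg_{\ge3}.
\end{equation}
By Lemma \ref{extend}, $\fb\cap\fg_0$ is a Borel subalgebra of $\fg_0$ that stabilizes $I\cap\fg_2$, and hence $I$. Also $[\fg_{\ge1},I]\subset\fg_{\ge3}\subset I$. So $\fb$ is a Borel subalgebra of $\fg$, and $I\subset\fg_{\ge1}\subset\fn$ is an ad-nilpotent ideal.

The ideal $I$ contains $X=\frac12[H,X]$. The orbit $B\cdot X\subset I$ has tangent space $[\fb,X]=I$ at $X$, so it is dense in $I$. Thus $\co_I=\co$.

Finally, the kernel of $\ad_X:\fb\to I$ is $\fb\cap(\fc\oplus\fu)=\fs\oplus\fc^+\oplus\fu$, which is a Borel subalgebra of $\Lie G_X$. Therefore
\[
\dim I=\dim B-\dim B_{G_X}=m_\co.\qedhere
\]
\end{proof}

Like the ideals in \cite{Fa}, the ideal \eqref{ideal} lies between $\fg_{\ge3}$ and the Dynkin ideal $\fg_{\ge2}$. Its degree two part gives the refinement conjectured at the end of \cite[\S4]{PY}. Let $G_0$ be the centralizer of $H$ in $G$. By a theorem of Kostant \cite{Ko}, $\co\cap\fg_2=G_0\cdot X$.

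\begin{cor}
Let $B_0$ be a Borel subgroup of $G_0$. Among the $B_0$-orbits of minimal dimension in $\co\cap\fg_2$, there is one whose closure is a linear subspace.
\end{cor}

\begin{proof}
We may take $\Lie B_0=\fa\oplus\fg_0^+$. Then $B_0\cdot X$ is dense in $I\cap\fg_2$, and the stabilizer of $X$ in $B_0$ contains a Borel subgroup of $C$. The stabilizer in $B_0$ of any point of $G_0\cdot X$ is conjugate to a solvable subgroup of $C$, so its dimension is no larger.
\end{proof}

\begin{eg}
Let $\co$ be the subregular orbit of $G_2$, which is distinguished. Let $\alpha$ and $\beta$ be the short and long simple roots, with $\alpha(H)=0$ and $\beta(H)=2$. In the proof of Proposition \ref{key} we can take for $X'$ a root vector for $\alpha+\beta$, and for $H'$ the coroot. Then $\alpha(Z)=1$ and $\beta(Z)=-1$, so $U$ has the roots $\alpha+\beta$, $2\alpha+\beta$ and $3\alpha+\beta$. The resulting ideal is $[\fn,\fn]$, of dimension $4=8-4$.
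\end{eg}

\section{Dimension Formula For Type $A_{n-1}$}

Let $\fg=\mathfrak{sl}_n$, and let $\co_\lambda$ be the orbit with Jordan blocks of sizes $\lambda_1\ge\dots\ge\lambda_p$. Here \eqref{ideal} is explicit. Choose a Jordan basis $\{v_{i,k}\}$, where $v_{i,k}$ lies in the $i$-th block and has $H$-eigenvalue $k$. Let $Z$ act on the blocks by integers $z_1>\dots>z_p$, with trace zero. Then $\fa=\fg_0^0$ is the diagonal Cartan subalgebra. The ideal $I$ is spanned by the elementary matrices $v_{j,l}\mapsto v_{i,k}$ for which either $k-l\ge3$, or $k-l=2$ and $i\le j$. This is the ideal used in \cite[\S4]{Fa}. The dimension formula and the monotonicity obtained there can be read off from the definition of $m_\co$.

\begin{prop}
Let $\mu$ be the transpose of $\lambda$, padded with zeros, and let $r_j=\mu_j-\mu_{j+1}$ be the multiplicity of $j$ in $\lambda$. Then
\begin{align*}
m_{\co_\lambda}&=\binom{n+1}{2}-\sum_{i=1}^p(2i-1)\lambda_i+\sum_{j\ge1}\binom{r_j}{2}\\
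&=\binom{n+1}{2}-\binom{\mu_1+1}{2}-\sum_{j\ge1}\mu_j\mu_{j+1}.
\end{align*}
If $\co_{\lambda'}\ne\co_\lambda$ lies in the closure of $\co_\lambda$, then $m_{\co_{\lambda'}}<m_{\co_\lambda}$.
\end{prop}

\begin{proof}
Passing to $GL_n$ does not change $m_\co$. There the centralizer of $X$ has dimension $\sum_j\mu_j^2=\sum_i(2i-1)\lambda_i$ and reductive part $\prod_jGL_{r_j}$ \cite[\S6.1]{CM}. Its Borel subgroups thus have codimension $\sum_j\binom{r_j}{2}$, which gives the first formula. Substituting $r_j=\mu_j-\mu_{j+1}$ gives the second.

By the description of the closure order \cite[\S6.2]{CM}, it suffices to prove the inequality when the transpose $\mu'$ of $\lambda'$ arises from $\mu$ by adding $1$ to $\mu_a$ and subtracting $1$ from $\mu_b$, with $a<b$. Put $\mu_0=\mu_1+1$. The second formula gives
\[
m_{\co_\lambda}-m_{\co_{\lambda'}}=(\mu_{a-1}-\mu_{b-1})+(\mu_{a+1}-\mu_{b+1})-\delta_{a+1,b}.
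\]
Since $\mu$ and $\mu'$ are partitions, $\mu_{a-1}>\mu_a\ge\mu_{b-1}$ and $\mu_{a+1}\ge\mu_b>\mu_{b+1}$. So the difference is at least $1$.
\end{proof}

\begin{thebibliography}{CM}

\bibitem[BC]{BC} P. Bala and R. W. Carter, \emph{Classes of unipotent elements in simple algebraic groups. I}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 401--425.

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

\bibitem[CM]{CM} D. H. Collingwood and W. M. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[Fa]{Fa} C. Fang, \emph{Ad-nilpotent ideals of minimal dimension}, arXiv:0810.4601.

\bibitem[Ka]{Ka} N. Kawanaka, \emph{Generalized Gelfand--Graev representations of exceptional simple algebraic groups over a finite field. I}, Invent. Math. \textbf{84} (1986), 575--616.

\bibitem[Ko]{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

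\bibitem[Lu]{Lu} G. Lusztig, \emph{Study of perverse sheaves arising from graded Lie algebras}, Adv. Math. \textbf{112} (1995), 147--217.

\bibitem[Mi]{Mi} K. Mizuno, \emph{The conjugate classes of unipotent elements of the Chevalley groups $E_7$ and $E_8$}, Tokyo J. Math. \textbf{3} (1980), 391--461.

\bibitem[PY]{PY} D. I. Panyushev and O. S. Yakimova, \emph{Nilpotent subspaces and nilpotent orbits}, arXiv:1601.03264.

\bibitem[Ri]{Ri} R. W. Richardson, \emph{Conjugacy classes in Lie algebras and algebraic groups}, Ann. of Math. \textbf{86} (1967), 1--15.

\bibitem[So]{So} E. N. Sommers, \emph{Equivalence classes of ideals in the nilradical of a Borel subalgebra}, Nagoya Math. J. \textbf{183} (2006), 161--185.

\bibitem[V1]{V1} E. B. Vinberg, \emph{The Weyl group of a graded Lie algebra}, Math. USSR-Izv. \textbf{10} (1976), 463--495.

\bibitem[V2]{V2} E. B. Vinberg, \emph{Classification of homogeneous nilpotent elements of a semisimple graded Lie algebra}, Selecta Math. Soviet. \textbf{6} (1987), 15--35.

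\end{thebibliography}

\end{document}
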